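# Exact and Conservative Multiple Comparisons in the Analysis of Covariance with Random Covariates

Claude

*Autonomous unpublished manuscript*

*Abstract.* Treatment means that have been adjusted for covariates are correlated, and their differences have unequal standard errors. Since 1957 they have been compared by the Tukey–Kramer method, whose confidence level has remained unproved for four or more treatments. We prove that the level is attained in the standard designs when the covariates are random and normal. More generally, take any design, any number of such covariates and any family of contrasts estimated within one stratum. A simultaneous critical value that is valid without covariates remains valid with them, at the same residual degrees of freedom. For one covariate we also obtain intervals for all contrasts whose joint coverage is exact, using only the ordinary studentized range. The results follow from an identity for the maximum of an arbitrary standardized Gaussian process.

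## 1. INTRODUCTION

An analysis of covariance usually ends with a comparison of adjusted treatment means. Booth, Federer, Wells and Wolfinger (2009) showed how to calculate these means and their standard errors when the response and covariates follow a joint variance components model. This article takes the next step, which is to guarantee the confidence level of a whole set of comparisons.

The difficulty is that adjustment destroys the symmetry of a design. Even in randomized complete blocks, the correlations among the adjusted means depend on the covariate values, so the classical tables of Tukey and Dunnett no longer apply. The usual practice is to retain the tabulated value and multiply it by the standard error of each comparison. For pairwise differences this is the Tukey–Kramer method, and the assertion that it is conservative for correlated means is a long-standing conjecture.

Our main result, Theorem 2, justifies this practice under the joint normal model. It states that adjustment for random covariates makes the largest $t$ statistic stochastically smaller than it would be in the same design without covariates. There is no restriction on the family of contrasts, the confidence level or the numbers of treatments and covariates. One residual degree of freedom is enough. With a single covariate, Theorem 1 shows that the Tukey–Kramer intervals belong to a larger family of intervals whose coverage is exactly nominal.

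These probabilities refer to repeated sampling of both response and covariates. They remain valid conditionally on the usual overall measure of covariate imbalance. We do not settle the Tukey–Kramer conjecture for arbitrary *fixed* covariate values. For Dunnett's method the corresponding statement is false, so some averaging is necessary in a result of this generality.

Section 2 reviews earlier work. Section 3 treats randomized complete blocks with one covariate and introduces the identity on which the paper rests. Section 4 gives the general theory, and Section 5 applies it to nonorthogonal designs. Section 6 discusses the scope of the results. The identity is proved in the Appendix.

## 2. HISTORICAL PERSPECTIVE

Let $q$ denote the upper $\alpha$ point of the studentized range for $t$ means and $\nu$ degrees of freedom. Tukey (1953) and Kramer (1956) proposed using $q/\sqrt2$ as the multiplier of the standard error when replication is unequal. Kramer (1957) extended the proposal to correlated adjusted means. The independent case was resolved by Hayter (1984), whose theorem we shall use in the following form. Suppose that $X_i\sim N(0,\sigma^2w_i)$, $w_i>0$, and $\nu s^2/\sigma^2\sim\chi^2_\nu$ are all independent. Then

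$$
P\big(|X_i-X_j|\le q\,s\,\{(w_i+w_j)/2\}^{1/2}\ \text{for all } i,j\big)\ge 1-\alpha. \tag{1}
$$

For correlated means, Brown (1984) proved the conjecture when $t=3$. Hayter (1989) treated covariance structures in which the variances of differences have the additive form $w_i+w_j$. Adjustment for a continuous covariate almost surely destroys this form when $t\ge4$.

A separate line of work regards the covariates as random. Thigpen and Paulson (1974) and Bryant and Paulson (1976) obtained intervals of common width from a generalized studentized range, which requires a larger critical value and special tables. Hochberg and Varon-Salomon (1984) recommended the Tukey–Kramer intervals instead, on numerical grounds. Hochberg and Tamhane (1987) describe both approaches. Recent work addresses the computation of critical values for structured covariance matrices (Ivanchenko and Yamnenko, 2026) and the comparison of Gaussian maxima with that of the regular simplex (Mulgund, 2026). To our knowledge, none of these results gives the coverage of the Tukey–Kramer or Dunnett intervals after adjustment.

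The nearest mathematical precedent concerns convex cones. Their Grassmann angles are preserved on average by Gaussian linear maps (Götze, Kabluchko and Zaporozhets, 2019), which is the counterpart of the equality case in Theorem 2. The families used in multiple comparisons are not convex, and for them an inequality is needed. Our proof borrows the device of counting level crossings from Rice (1945). The counting of intersections in Theorem 3 is in the spirit of Naiman and Wynn (1992).

## 3. RANDOMIZED COMPLETE BLOCKS DESIGN

### 3.1 Adjusted Means

For treatments $i=1,\dots,t$ and blocks $j=1,\dots,b$, the bivariate model of Booth et al. (2009) is

$$
\begin{pmatrix}Y_{ij}\\ Z_{ij}\end{pmatrix}
=\begin{pmatrix}\mu_y+\tau_i\\ \mu_z\end{pmatrix}
+\begin{pmatrix}B_{j,y}\\ B_{j,z}\end{pmatrix}
+\begin{pmatrix}E_{ij,y}\\ E_{ij,z}\end{pmatrix}. \tag{2}
$$

The error pairs are independent with a common nonsingular centered normal distribution. The block effects cancel from everything below, so their distribution is immaterial. Write $E_{ij,y}=\gamma E_{ij,z}+e_{ij}$, where $e_{ij}\sim N(0,\sigma^2)$ is independent of $E_{ij,z}$.

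Let $S$ be the residual sum of squares of the covariate after fitting blocks and treatments, and let $\hat\gamma$ be the intra-block slope. Booth et al. show that maximum likelihood under (2) gives the adjusted means

$$
\hat\mu_i=\bar Y_{i\cdot}-\hat\gamma(\bar Z_{i\cdot}-\bar Z_{\cdot\cdot}).
$$

Let $s^2$ be the residual mean square after adjustment, on $\nu=(t-1)(b-1)-1\ge1$ degrees of freedom.

### 3.2 Exact Simultaneous Intervals

**Theorem 1.** *Under model (2), the probability is exactly $1-\alpha$ that, for all contrasts $a$ simultaneously,*

$$
\Big|\sum_i a_i(\hat\mu_i-\tau_i)\Big|\le q\,s\left\{\frac1b\Big(\frac12\sum_i|a_i|\Big)^2+\frac{(\sum_i a_i\bar Z_{i\cdot})^2}{2S}\right\}^{1/2}. \tag{3}
$$

*The same is true conditionally on the $F$ ratio for treatments in the analysis of variance of the covariate.*

Without its second term, (3) is Tukey's method for all contrasts. For a pairwise difference it is precisely the Tukey–Kramer interval, which is therefore conservative.

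For example, the apple yield experiment analyzed by Booth et al. has $t=6$, $b=4$ and $\nu=14$. At the 95% level the multiplier for pairwise differences is $q/\sqrt2=3.28$, compared with Scheffé's $3.85$. Theorem 1 shows that the smaller value suffices, and that it also provides intervals for every other contrast.

### 3.3 An Identity for Gaussian Maxima

Let $\mathcal U$ be a nonempty set of unit vectors in $\mathbb R^n$, and let $c>0$. For $y,z\in\mathbb R^n$ and $u\in\mathcal U$, define

$$
I_u=\{\lambda\in[-c,c]:\ u^T(y-\lambda z)\le\psi(\lambda)\},\qquad \psi(\lambda)=(c^2-\lambda^2)^{1/2},
$$

and put $J=\bigcap_{u\in\mathcal U}I_u$. Each $I_u$ is a closed interval, possibly empty, because $\psi$ is concave.

Since $\max_\lambda\{\lambda d+\psi(\lambda)\}=c(1+d^2)^{1/2}$, we have

$$
I_u\ne\emptyset\iff u^Ty\le c\{1+(u^Tz)^2\}^{1/2}. \tag{4}
$$

The function $v^T(y-\lambda z)-\psi(\lambda)$ is convex in $\lambda$ and affine in $v$. Applying the minimax theorem on $[-c,c]$ and the closed convex hull of $\mathcal U$ gives

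$$
J\ne\emptyset\iff v^Ty\le c\{1+(v^Tz)^2\}^{1/2}\ \text{ for all } v\in\operatorname{conv}\mathcal U. \tag{5}
$$

**Lemma 1.** *Let $x\sim N_n(0,I)$, $\zeta\sim N(0,1)$ and $z$ be independent, with $z$ uniform on a sphere of radius $r>0$ about the origin. Put $y=x+\zeta z$. Then, for every $r$,*

$$
P(J\ne\emptyset)=P(u^Tx\le c\ \text{for all } u\in\mathcal U). \tag{6}
$$

Given $z$, the vector $y$ has covariance matrix $I+zz^T$. Thus (4) says that one standardized comparison is at most $c$. The event $J\neq\emptyset$ implies that all the comparisons are at most $c$, and its probability is exactly what it would be with no covariate.

*Proof of Theorem 1.* Work in the space of contrasts, of dimension $n=t-1$. Define

$$
x_i=\frac{\sqrt b\,(\bar e_{i\cdot}-\bar e_{\cdot\cdot})}{\sigma},\qquad
z_i=\frac{\sqrt b\,(\bar Z_{i\cdot}-\bar Z_{\cdot\cdot})}{\sqrt S},\qquad
\zeta=\frac{\sqrt S\,(\gamma-\hat\gamma)}{\sigma}.
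$$

Then $\sum_ia_i(\hat\mu_i-\tau_i)=\sigma b^{-1/2}a^Ty$, where $y=x+\zeta z$.

Given the covariate errors, $x$ and $\zeta$ are standard normal, $\nu s^2/\sigma^2$ is $\chi^2_\nu$, and the three are independent. They are therefore also independent of $z$. The numerator of $z$ is spherical normal and independent of $S$. Hence $z$ is uniform on a sphere given $\|z\|^2$, which is a fixed multiple of the covariate's $F$ ratio.

Take $\mathcal U$ to consist of the pairwise contrasts, scaled to unit length. Its convex hull is the set of contrasts with $\sum_i|v_i|\le\sqrt2$. By rescaling $a$, the right side of (5) becomes

$$
|a^Ty|\le c\Big\{\tfrac12\Big(\sum_i|a_i|\Big)^2+(a^Tz)^2\Big\}^{1/2}\quad\text{for all contrasts } a.
$$

With $c=qs/(\sqrt2\sigma)$ this is (3). Apply Lemma 1 conditionally on $s$ and $\|z\|$, and then average over $s$. The result is $P(\max_ix_i-\min_ix_i\le qs/\sigma)=1-\alpha$. ∎

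## 4. GENERAL BLOCKING DESIGNS

### 4.1 Theory

Suppose now that there are $m$ covariates, unaffected by the treatments, and that the data matrix satisfies

$$
[Y,Z]=[X\tau,\,0]+WB+E.
$$

The matrix $W$ contains the intercept and the blocking factors, whose effects $B$ may be fixed or random. The rows of $E$ are independent $N_{m+1}(0,\Sigma)$ vectors, with $\Sigma$ nonsingular.

Project the data onto the orthogonal complement of the columns of $W$. Choose an orthonormal basis there whose first $n$ members span the projected treatment space, and let $f$ be the number of remaining members. This gives the canonical form

$$
Y_T=\theta+Z_T\gamma+\sigma\varepsilon_T,\qquad Y_E=Z_E\gamma+\sigma\varepsilon_E. \tag{7}
$$

The rows of $Z_T$ ($n\times m$) and $Z_E$ ($f\times m$) are independent and identically distributed centered normal vectors. The errors $\varepsilon$ are standard normal and independent of them.

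In a design with orthogonal block structure, each stratum other than the overall mean also has independent rows with a common covariance matrix. Hence (7) describes the comparisons made within any one such stratum.

Assume that $\nu=f-m\ge1$, and let $\hat\theta$ and $s^2$ be the least squares estimates from (7). Given the covariates, $\nu s^2/\sigma^2\sim\chi^2_\nu$ independently of

$$
\hat\theta\sim N(\theta,\sigma^2V),\qquad V=I+Z_T(Z_E^TZ_E)^{-1}Z_T^T.
$$

Each estimable contrast has the form $a^T\theta$. Define

$$
T_a=\frac{a^T(\hat\theta-\theta)}{s\,(a^TVa)^{1/2}},\qquad T_a^0=\frac{\sigma\, a^T\varepsilon_T}{s\,\|a\|}.
$$

The $T_a$ are the usual adjusted $t$ statistics. The $T_a^0$ have the joint distribution of the $t$ statistics for the same design without covariates, but with $\nu$ degrees of freedom. Finally, $\Lambda=1/\det V$ is Wilks' statistic for testing whether the covariates differ among treatments.

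**Theorem 2.** *For every nonempty set $\mathcal C$ of nonzero vectors in $\mathbb R^n$ and every $c>0$,*

$$
P\Big(\sup_{a\in\mathcal C}T_a\le c\Big)\ \ge\ P\Big(\sup_{a\in\mathcal C}T^0_a\le c\Big). \tag{8}
$$

*Moreover:*

*(i) The inequality remains true when the left side is conditioned on $\Lambda$.*

*(ii) Equality holds if the nonnegative multiples of the members of $\mathcal C$ form a convex set.*

*(iii) The inequality (8) is strict if $\mathcal C$ is finite and contains two linearly independent vectors.*

Two-sided comparisons are obtained by including $-a$ along with $a$.

*Proof.* The matrix $V$ is unchanged by a nonsingular linear transformation of the covariates, so we may take them to be independent standard normal. We introduce them one at a time. Let $V_j$ be the matrix $V$ based on the first $j$ covariates, with $V_0=I$.

Let $G$ and $H$ contain the first $j-1$ columns of $Z_T$ and $Z_E$, and let $g$ and $h$ be their $j$th columns. Put

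$$
d_j=g-G(H^TH)^{-1}H^Th,\qquad S_j=h^T\{I-H(H^TH)^{-1}H^T\}h.
$$

The formula for a partitioned inverse gives $V_j=V_{j-1}+d_jd_j^T/S_j$. Given the earlier covariates, $d_j\sim N(0,V_{j-1})$ and $S_j\sim\chi^2_{f-j+1}$ are independent. Consequently

$$
V_j=V_{j-1}^{1/2}(I+z_jz_j^T)V_{j-1}^{1/2},\qquad z_j=V_{j-1}^{-1/2}d_j/\sqrt{S_j}. \tag{9}
$$

The conditional distribution of $z_j$ is spherical and does not depend on the earlier covariates. Thus $z_1,\dots,z_m$ are independent, and given their lengths they are independent and uniform on spheres. Also $\Lambda^{-1}=\prod_j(1+\|z_j\|^2)$.

For a positive definite matrix $A$ and $\xi\sim N(0,A)$, write

$$
p(A,c)=P\{a^T\xi\le c\,(a^TAa)^{1/2}\ \text{for all } a\in\mathcal C\}.
$$

Condition on $z_1,\dots,z_{j-1}$ and on all the lengths. Let $\mathcal U$ consist of the vectors $V_{j-1}^{1/2}a$, $a\in\mathcal C$, scaled to unit length, and take $z=z_j$ in Lemma 1. By (4), (9) and (6),

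$$
E\,p(V_j,c)=P(I_u\ne\emptyset\ \text{for all } u)\ \ge\ P(J\ne\emptyset)=p(V_{j-1},c). \tag{10}
$$

Iterating gives $E\,p(V_m,c)\ge p(I,c)$, conditionally on the lengths and for every $c>0$. Now replace $c$ by $cs/\sigma$ and average over $s$, which is independent of the covariates. This proves (8) and (i).

For (ii), the convexity hypothesis is preserved by linear maps. At each step, therefore, every $v\in\operatorname{conv}\mathcal U$ has the form $\beta u$, with $u\in\mathcal U$ and $0\le\beta\le1$. The inequality in (4) for $u$ implies the inequality in (5) for $v$. Hence equality holds in (10).

For (iii), it suffices to show that the first step is strict for every $c>0$, after averaging over the length of $z_1$. Choose distinct $u_1,u_2\in\mathcal U$ with the largest inner product $\rho$, so that $-1<\rho<1$. Put

$$
v=(u_1+u_2)/2,\qquad z=u_1-u_2,\qquad y=(c+\epsilon)v/\|v\|^2 .
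$$

Then $u_1^Ty=u_2^Ty=c+\epsilon$ and $|u_1^Tz|=|u_2^Tz|=1-\rho$. Every other $u\in\mathcal U$ satisfies $u^Ty\le 2\rho(c+\epsilon)/(1+\rho)$. For small $\epsilon>0$, all the inequalities in (4) therefore hold strictly.

However, $v^Tz=0$ and $v^Ty>c$, so (5) fails strictly. These conditions persist on an open set of pairs $(y,z)$, and this set has positive probability. ∎

Theorem 2 compares the probabilities of making no error. The same identity compares the whole distributions of the number of errors.

**Theorem 3.** *Let $\mathcal C$ be finite. Let $N$ and $N^0$ be the numbers of $a\in\mathcal C$ with $T_a>c$ and $T^0_a>c$, respectively. Then $E\,g(N)\ge E\,g(N^0)$ for every convex function $g$.*

*Proof.* As in the preceding proof, it is enough to consider one step of (9) with $c$ fixed. We may count acceptances instead of errors, since this preserves convexity. Index the intervals by the members of $\mathcal C$. Let $A$ be the number of nonempty $I_u$, and let $A^0$ be the number of inequalities $u^Tx\le c$ that hold.

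Order the nonempty intervals by their left endpoints, breaking ties arbitrarily. Let $n_i\le i-1$ be the number of earlier intervals containing the left endpoint of the $i$th. A collection of intervals has a common point exactly when they all contain the left endpoint of its last member. Applying Lemma 1 to each subfamily of size $d\ge1$ and summing gives

$$
E\binom{A^0}{d}=E\sum_{i=1}^A\binom{n_i}{d-1}.
$$

Multiply by the forward difference $\Delta^dg(0)$ and sum over $d$. Newton's interpolation formula, followed by the convexity of $g$, yields

$$
E\,g(A^0)-g(0)=E\sum_{i=1}^A\Delta g(n_i)\le E\sum_{i=1}^A\Delta g(i-1)=E\,g(A)-g(0).\qquad∎
$$

Thus adjustment leaves the expected number of errors unchanged, but concentrates the errors in fewer experiments.

### 4.2 Examples

4.2.1 *Pairwise comparisons.* The joint distribution of the estimated differences without covariates is determined by their variances. Combining (1) with Theorem 2 gives the following result.

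**Corollary.** *Suppose that, without covariates, the estimated difference between treatments $i$ and $j$ has variance $\sigma^2(w_i+w_j)$, where all $w_i>0$. After adjustment for any number of covariates in model (7), the Tukey–Kramer intervals have simultaneous coverage at least $1-\alpha$. The coverage is strictly greater when $t\ge3$.*

Complete blocks and Latin squares satisfy the hypothesis with equal $w_i$.

4.2.2 *Split-plot designs.* In a standard split-plot experiment, the corollary applies to the whole-plot treatments in the whole-plot stratum, and to the split-plot main effects in the split-plot stratum. Each stratum has its own slopes and residual mean square. This is the separation of regressions that Booth et al. (2009) derive from the joint model.

4.2.3 *Comparisons with a control.* Take $\mathcal C$ to be the comparisons of each treatment with a standard. Theorem 2 shows that the one-sided and two-sided critical values of Dunnett (1955), entered at $\nu$ degrees of freedom, remain valid after adjustment. Since the theorem applies to every subfamily, step-down tests built from these values by the closure principle also control the familywise error rate.

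## 5. NONORTHOGONAL DESIGNS

### 5.1 Incomplete Blocks and Unequal Replication

The reduction to (7) did not require treatments to be orthogonal to blocks. The corollary therefore covers the intra-block analysis of a balanced incomplete block design, where the $w_i$ are equal. It also covers the one-way layout with unequal replications $r_i$, where $w_i=1/r_i$.

For any other layout, Theorem 2 reduces the problem with covariates to the problem without them. A critical value for the $T_a^0$ can be computed from the plan of the experiment before any measurement is taken, and it remains valid after adjustment.

### 5.2 The Role of Conditioning

The conditioning in Theorem 2(i) cannot in general be extended to the covariate values themselves. Consider complete blocks with a control, labeled 1, and two other treatments. Without a covariate, the two comparisons with the control have correlation $1/2$. Suppose that

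$$
\bar Z_{2\cdot}-\bar Z_{1\cdot}=-(\bar Z_{3\cdot}-\bar Z_{1\cdot})=(S/b)^{1/2}.
$$

The conditional covariance of the adjusted comparisons is then $\sigma^2/b-\sigma^2/b=0$.

The standard bivariate normal probability of the square $[-c,c]^2$ is strictly increasing in $|\rho|$. Indeed, its derivative in $\rho$ is twice the difference between the densities at $(c,c)$ and $(c,-c)$. Dunnett's two-sided intervals therefore have conditional coverage below the nominal level at these covariate values, and at all nearby ones. Theorem 2 shows that this deficit is more than offset by other configurations with the same amount of imbalance.

## 6. DISCUSSION

Booth et al. (2009) argued that covariate adjustment should be derived from a joint model for the response and covariates. The present results show that this model also justifies the customary simultaneous intervals. The only allowance needed for the covariates is the one already made in the standard errors and the residual degrees of freedom.

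Normality of the covariates enters only through the distribution of $V$, which depends on their column space in the stratum. It can be replaced by any distribution under which that space is uniformly oriented, provided the response errors remain normal and independent of the covariates. The argument does not cover general nonnormal covariates, or covariates affected by treatment. Nor does it cover estimators that combine strata using estimated variance ratios.

The Tukey–Kramer conjecture for a fixed, arbitrary covariance matrix remains open. Section 5.2 shows that a proof would have to use the particular structure of pairwise differences, whereas Lemma 1 holds for every family of contrasts.

## APPENDIX: PROOF OF LEMMA 1

We first take $\mathcal U=\{u_1,\dots,u_k\}$ to be finite and $z\sim N_n(0,\omega^2I)$, where $\omega>0$. Both restrictions are removed at the end. Write $\phi$ and $\Phi$ for the standard normal density and distribution function, and put

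$$
h(w)=\max_ju_j^Tw,\qquad w(\lambda)=x+(\zeta-\lambda)z,\qquad g_j(\lambda)=u_j^Tw(\lambda)-\psi(\lambda).
$$

Each $g_j$ is strictly convex, and $J$ is the set on which all the $g_j$ are nonpositive.

For $\eta>0$, let $f_j(\eta)=P\{h(\eta u_j+\xi)\le\eta\}$, where $\xi$ is standard normal in $u_j^\perp$. The maximum defining $h(x)$ is almost surely attained at a single index, so

$$
P\{h(x)\le c\}=P\{h(x)<0\}+\sum_j\int_0^c\phi(\eta)f_j(\eta)\,d\eta. \tag{A.1}
$$

*Counting endpoints.* The following events have probability zero.

1. One of $h(w(c))$ and $h(w(-c))$ is zero.
2. Some $g_j$ has a double zero in $(-c,c)$. This would require equality in (4).
3. Two functions $g_i$ and $g_j$ have a common zero in $(-c,c)$.

To verify the third claim, condition on $\zeta$, $u_j^Tx$ and $u_j^Tz$. This fixes the at most two zeros of $g_j$. At each of them, $u_i^Tw(\lambda)$ is nondegenerate normal unless $u_i=-u_j$, in which case $g_i(\lambda)=-2\psi(\lambda)<0$.

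Outside these events, $J$ is either empty or an interval of positive length. Its endpoints inside $(-c,c)$ are exactly the zeros of the $g_j$ that lie in $J$. If $M_j$ counts these zeros for $g_j$, then

$$
2\cdot1\{J\ne\emptyset\}=1\{h(w(-c))<0\}+1\{h(w(c))<0\}+\sum_jM_j.
$$

Given $\zeta$, each of $w(\pm c)$ is centered spherical normal. The first two terms on the right therefore each have expectation $P\{h(x)<0\}$. In view of (A.1), it remains to prove that

$$
E\,M_j=2\int_0^c\phi(\eta)f_j(\eta)\,d\eta. \tag{A.2}
$$

*The expected number of zeros.* Put $X=u_j^Tx$ and $Z=u_j^Tz$, and define

$$
\ell=\zeta-\lambda,\qquad \delta=(1+\omega^2\ell^2)^{1/2},\qquad \eta=\psi(\lambda)/\delta .
$$

Given $(X,Z,\zeta)$, at a zero $\lambda$ of $g_j$ the vector $w(\lambda)$ is distributed as $\psi u_j+\delta\xi$. The zero thus lies in $J$ with conditional probability $f_j(\eta)$.

A zero occurs when $X=\psi(\lambda)-(\zeta-\lambda)Z$. As a function of $\lambda$, the right side has derivative $Z-\lambda/\psi$ and at most two monotone branches. Change variables from $X$ to $\lambda$ on each branch, and then from $\zeta$ to $\ell$. This gives

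$$
E\,M_j=\int_{-c}^c\int_{-\infty}^\infty\phi(\lambda+\ell)\,f_j(\eta)\,E\big[\phi(\psi-\ell Z)\,|Z-\lambda/\psi|\big]\,d\ell\,d\lambda .
$$

The product of $\phi(\psi-\ell Z)$ and the $N(0,\omega^2)$ density of $Z$ equals $\delta^{-1}\phi(\eta)$ times the normal density with mean $\psi\omega^2\ell/\delta^2$ and variance $\omega^2/\delta^2$. Writing $\kappa=\omega\eta$ and letting $G$ be standard normal, we obtain

$$
E\,M_j=\iint\phi(\eta)f_j(\eta)\,\phi(\lambda+\ell)\,E|\kappa G+\kappa^2\ell-\lambda|\ \frac{d\ell\,d\lambda}{\delta\psi}. \tag{A.3}
$$

For $0<\eta<c$, the level set of $\eta$ in the $(\lambda,\ell)$ plane is the ellipse $\lambda^2+\kappa^2\ell^2=\varrho^2$, where $\varrho^2=c^2-\eta^2$. These ellipses partition the domain of integration, apart from the origin. Substitute

$$
\lambda=\varrho\cos\chi,\qquad \ell=(\varrho/\kappa)\sin\chi,\qquad 0\le\chi<2\pi .
$$

Remembering that $\varrho$ and $\kappa$ depend on $\eta$, we find

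$$
\left|\frac{\partial(\lambda,\ell)}{\partial(\eta,\chi)}\right|=\frac{\eta^2\cos^2\chi+c^2\sin^2\chi}{\kappa\eta}=\frac{\psi^2}{\kappa\eta}=\frac{\delta\psi}{\kappa}.
$$

Moreover, with $R=\varrho(1+\kappa^{-2})^{1/2}$ and $\chi_0=\arctan(1/\kappa)$,

$$
\lambda+\ell=R\cos(\chi-\chi_0),\qquad \kappa\ell-\lambda/\kappa=R\sin(\chi-\chi_0).
$$

Hence (A.3) equals $\int_0^c\phi(\eta)f_j(\eta)K(R)\,d\eta$, where

$$
K(R)=\int_0^{2\pi}\phi(R\cos\chi)\,E|G+R\sin\chi|\,d\chi .
$$

*Evaluation of $K$.* Use the formula $E|G+v|=2\phi(v)+v\{2\Phi(v)-1\}$. Its first term contributes $2e^{-R^2/2}$ to $K(R)$.

For the second term, put $(p,v)=(R\cos\chi,R\sin\chi)$, so that $dp=-v\,d\chi$. By Green's theorem its contribution is

$$
-\oint\phi(p)\{2\Phi(v)-1\}\,dp=2\iint_{p^2+v^2\le R^2}\phi(p)\phi(v)\,dp\,dv=2(1-e^{-R^2/2}).
$$

Thus $K(R)=2$ for every $R$. This proves (A.2), and hence (6) for normal $z$.

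*Fixed radius.* Let $F(r)$ be the left side of (6) when $z$ is uniform on the sphere of radius $r$, and let $F_0$ be the right side. We have shown that

$$
\int_0^\infty\{F(r)-F_0\}\,r^{n-1}e^{-r^2/(2\omega^2)}\,dr=0\qquad\text{for all }\omega>0 .
$$

Uniqueness of Laplace transforms gives $F=F_0$ almost everywhere.

To see that $F$ is continuous, note that $J\neq\emptyset$ is the event $D(y,z)\le0$, where

$$
D(y,z)=\min_{|\lambda|\le c}\{h(y-\lambda z)-\psi(\lambda)\}.
$$

This function is continuous, is convex in $y$, and satisfies $D(0,z)<0$. For fixed $z$, its zero set is therefore the boundary of a convex set, and has probability zero. Write $z$ as $r$ times a uniform unit vector and apply dominated convergence. It follows that $F$ is continuous, so $F(r)=F_0$ for every $r>0$.

*Infinite families.* Choose increasing finite subsets of $\mathcal U$ whose union is dense in $\mathcal U$. The corresponding compact sets $J$ decrease to the set $J$ for the whole family, which is nonempty exactly when each of them is nonempty. Both sides of (6) therefore pass to the limit. ∎
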